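\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Gdiv}{\Gamma^{div}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Unlikely intersections in $p$-divisible formal groups]{A short proof of an unlikely intersection theorem for $p$-divisible formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

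\begin{abstract}
Let $X$ be a closed formal subscheme of a $p$-divisible formal group and let $\Gamma$ be a finitely generated $\IZ_p$-module of algebraic points. A theorem of Serban bounds the order modulo $\Gamma$ of the division points of $\Gamma$ on or near $X$, unless $X$ contains a translate of a positive-dimensional formal subgroup. We give a short, self-contained proof which uses no irreducible components, no induction on $\dim X$ and no Newton polygons. The assertion about points near $X$ needs a correction, after which it holds with no discreteness hypothesis. The same argument gives the full Manin--Mumford and Tate--Voloch statements for all $p$-divisible formal groups.
\end{abstract}

\maketitle

\section{Introduction}

The Mordell--Lang conjecture describes how a subvariety of a semi-abelian variety meets the divisible hull of a finitely generated group $\Gamma$. Its proof has a Diophantine part, which deals with $\Gamma$ itself, and a Galois-theoretic part, which deals with the division points (see \cite{Hin88,McQ95}). Over a $p$-adic field one may also ask about points which are merely close to the subvariety. For torsion points this is the subject of the Tate--Voloch conjecture \cite{TV96,Sca99}.

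The Galois-theoretic part has an analogue for formal groups. Torsion points on formal tori were studied by Monsky \cite{Mon81} and Serban \cite{Ser16}, and torsion points on other formal groups by Berger \cite{Ber18} and Serban \cite{Ser20}. Division points are treated by the main theorem of \cite{Ser21}, of which we give a simpler proof here.

Let $R\subset\calO_{\IC_p}$ be a complete discrete valuation ring with fraction field $K$, and let $\calF$ be an $n$-dimensional commutative $p$-divisible formal Lie group over $R$. For a finitely generated $\IZ_p$-module $\Gamma\subset\calF(\Kb)$ put
$$\Gamma^{-m}:=\{P\in\calF(\IC_p): p^mP\in\Gamma\},\qquad \Gdiv:=\bigcup_{m\geq0}\Gamma^{-m}.$$
If $X\hookrightarrow\calF$ is a closed formal subscheme, let $d(P,X)$ be the maximum of $|f(P)|$ over all $f$ in the ideal of $X$.

\begin{theorem}\label{thm:main}
Let $X\hookrightarrow\calF$ be a closed formal subscheme and let $\Sigma\subseteq\Gdiv$ be any subset.
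\begin{enumerate}
\item Either $\Sigma\cap X(\IC_p)\subseteq\Gamma^{-m}$ for some $m$, or $X$ contains a translate $\alpha+\calH$, where $\alpha\in\Sigma$ and $\calH$ is a positive-dimensional formal subgroup of $\calF$ over a finite extension of $R$.
\item Either there are $m$ and $\varepsilon>0$ such that every $\alpha\in\Sigma$ with $d(\alpha,X)\leq\varepsilon$ lies in $\Gamma^{-m}$, or there is an $\calH$ as in (1) such that, for every $k\geq 0$, the subscheme $X$ contains a translate $\alpha+\gamma+\calH$ with $\alpha\in\Sigma$ and $\gamma\in p^k\Gamma$. One can take $\gamma=0$ if $\Sigma$ lies in the backward orbit of a finite set under multiplication by $p$.
\end{enumerate}
\end{theorem}

This is \cite[Theorems 1.1 and 2.7]{Ser21}, with one strengthening and two corrections. The strengthening is that $\Sigma$ need not be discrete in (2). The corrections are forced. The statement in \cite{Ser21} takes $\gamma=0$ for every discrete $\Sigma$ and declares the alternatives mutually exclusive, and we give counterexamples to both claims in Section \ref{subsec:counter}. Theorem \ref{thm:main} does give $\gamma=0$ for the discrete sets singled out in \cite{Ser21}, namely torsion points and backward orbits. The alternatives are indeed exclusive for $\Sigma=\Gdiv$ (Proposition \ref{prop:exclusive}).

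The only earlier proof we know of is that of \cite{Ser21}, which builds on \cite{Ser20} and follows a method of Boxall \cite{Box95}. It reduces to irreducible $X$ and separates the cases of finite and infinite stabilizer. In the finite case it replaces $X$ by intersections $X\cap(X-Q)$ and inducts on the dimension, enlarging the base ring each time. The torsion points $Q$ must have a prescribed large order. They come from a nested induction modelled on \cite{Vol96}, combined with a ramification estimate based on Newton polygons.

We keep Boxall's idea of playing Galois conjugation against a stabilizer, but apply it only once. The points of large order on or near $X$ determine a single ideal $J$, and we work modulo the stabilizer $H$ of $J$. There a typical point $x$ is conjugate to no translate $x+q$ with $q$ of order $p$. A three-line computation then shows that $x$ is rational over a fixed finite extension of $K$, and this bounds its order modulo $\Gamma+H$. Both parts of the theorem follow.

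For abelian varieties it is standard to divide by the stabilizer; see \cite{Box95} and the final remark of \cite{Roe04}. For formal groups the obstacle, discussed in \cite[Section 3]{Ser20}, is the construction of the quotient. Our observation is that the quotient is needed only as an abstract Galois module, since its invariants can be controlled by the distance to $H$ (Lemma \ref{lemma:rational}). To make sense of ``typical'' we use an ultrafilter, as Corpet \cite{Cor13} does for the Tate--Voloch conjecture following an idea of Hrushovski.

Since infinite stabilizers need no separate treatment, we also obtain the following.

\begin{corollary}\label{cor:torsion}
Let $X\hookrightarrow\calF$ be a closed formal subscheme. There are $\varepsilon>0$ and finitely many translates $\xi_i+\calH_i\subseteq X$ of formal subgroups by torsion points whose union contains every torsion point $P$ with $d(P,X)\leq\varepsilon$.
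\end{corollary}

This was proved for formal tori and products of Lubin--Tate groups in \cite{Ser16}, and the general case was raised in \cite[Question 3.1]{Ser20}. We deduce it in Section \ref{section:torsion}.

\section{Unlikely intersections with the divisible hull}

\subsection{Setting and notation}
The letters $L,L'$ denote finite extensions of $K$ inside $\Kb\subset\IC_p$. We write $\calO_L$ for the valuation ring of $L$, $\pi_L$ for a uniformizer and $\Gal(L)$ for $\Gal(\Kb/L)$. Points of $\calF$ over a valued field or a local ring have their coordinates in the maximal ideal. Sums and multiples of points are taken with respect to the group law $F(\bT,\bU)$, where $\bT=(T_1,\ldots,T_n)$.

As in \cite{Ser20,Ser21}, a \emph{formal subgroup} is a closed formal subgroup scheme of $\calF$ over some $\calO_L$, not required to be smooth. We call it \emph{positive-dimensional} if it has infinitely many $\Kb$-points. Its generic fibre then has positive Krull dimension, since a Noetherian ring of dimension zero has finitely many maximal ideals.

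Because $\calF$ is $p$-divisible, $[p]$ is finite and flat. Hence $\Gdiv\subset\calF(\Kb)$, the group $\calF[p]$ has finite order $p^h$, and each $\Gamma^{-m}$ is a finitely generated $\IZ_p$-module. If $\Gamma$ has rank $r$, a finitely generated submodule of $\Gdiv$ has rank at most $r$ and at most $p^h$ elements killed by $p$, so it is generated by $r+h$ elements. It follows that
\begin{equation}\label{eq:finite}
\text{every subquotient of $\Gdiv$ killed by a power of $p$ is finite.}
\end{equation}

To avoid repeated base changes we work in the rings
$$A^\circ:=\bigcup_L\calO_L[[\bT]],\qquad A:=A^\circ[1/p],$$
whose elements are bounded functions on $\calF(\Kb)$. The group $\Gal(K)$ acts on coefficients, and each $Q\in\calF(\Kb)$ acts on both rings by the automorphism $\tau_Qf:=f(F(\bT,Q))$. For an ideal $J\subseteq A$ we put
$$J_L:=J\cap\calO_L[[\bT]],\qquad d_J(P):=\sup_{f\in J\cap A^\circ}|f(P)|.$$
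Thus $d_J(P+Q)=d_{\tau_QJ}(P)$. We say that $J$ is \emph{defined over $L$} if it is stable under $\Gal(L)$.

Two standard results about a complete Noetherian local ring $(C,\im)$ will be used.
\begin{itemize}
\item \emph{Weierstrass division} \cite[VII, \S3, no.~8]{Bou72}: if $f\in C[[T]]$ is nonzero modulo $\im$, then $C[[T]]/(f)$ is free over $C$ with basis $1,\ldots,T^{s-1}$, where $s$ is the order of $f$ modulo $\im$.
\item \emph{Artin--Rees} \cite[Theorem 8.5]{Mat86}: if $I\subseteq C$ is an ideal, then $I\cap\im^k\subseteq\im I$ for large $k$.
\end{itemize}

\subsection{Backward orbits modulo the stabilizer}
The first two lemmas are of a standard kind, and we prove them for completeness. They follow R\"uckert's basis theorem (compare \cite[5.2.5]{BGR84}, and the appendix of \cite{GL96} for the ring $A$) and the usual construction of stabilizers \cite[VIII, \S6]{SGA3}.

\begin{lemma}\label{lemma:ideals}
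Every ideal $J\subseteq A$ is finitely generated, and hence defined over some $L$. For any such $L$ and any $L'\supseteq L$ we have $J_{L'}=\calO_{L'}J_L$. In particular $d_J(P)=\max_i|f_i(P)|$, where $f_1,\ldots,f_t$ generate $J_L$.
\end{lemma}

\begin{proof}
Write $A=A_n$, so that $A_0=\Kb$, and let $0\neq f\in J$. After scaling $f$ and substituting $T_i\mapsto T_i+T_n^{e_i}$ for $i<n$, with suitable $e_i$, we may assume that $f\in A^\circ$ and that $f(0,\ldots,0,T_n)$ has nonzero reduction. By Weierstrass division $A_n/(f)$ is finite over $A_{n-1}$, hence Noetherian by induction. So $J$ is finitely generated.

Next let $(a_j)$ be an $\calO_L$-basis of $\calO_{L'}$, with dual basis $(a_j^*)$ for the trace. Any $f\in J_{L'}$ can be written as $\sum a_jg_j$ with $g_j\in\calO_L[[\bT]]$, and $g_j=\mathrm{Tr}_{L'/L}(a_j^*f)$ lies in $J$.
\end{proof}

\begin{lemma}\label{lemma:stab}
Let $J$ be defined over $L$. Then $H_J:=\{Q\in\calF(\Kb):\tau_QJ\subseteq J\}$ is the group of $\Kb$-points of a formal subgroup $\calH_J$ over $\calO_L$. If $b\in\calF(\Kb)$ is a zero of $J$, then $J_L$ vanishes on the formal scheme $b+\calH_J$.
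\end{lemma}

\begin{proof}
The $\calO_L$-module $B=\calO_L[[\bT]]/J_L$ is torsion-free and $\pi_L$-adically complete. A basis of $B/\pi_LB$ therefore lifts to a topological basis of $B$, with coordinate functions $\lambda_j:B\to\calO_L$. For $f\in J_L$ write $f(F(\bT,\bU))=\sum_\nu f_\nu(\bT)\bU^\nu$, and let $\calH_J$ be cut out by all the series $\sum_\nu\lambda_j(f_\nu)\bU^\nu$.

Let $S$ be a finite local $\calO_L$-algebra. The values of these series at $Q\in\calF(S)$ are the coordinates of $\tau_Qf$ in $B\otimes S$. So $\calH_J(S)$ consists of the $Q$ for which $\tau_Q$ maps the ideal $J_LS[[\bT]]$ into itself, or equivalently onto itself, as $S[[\bT]]$ is Noetherian. This is a group for every $S$, so $\calH_J$ is a formal subgroup. Taking $S=\calO_{L'}$ gives $\calH_J(\Kb)=H_J$, by Lemma \ref{lemma:ideals}. Finally, let $b\in\calF(L')$ be a zero of $J$ and let $S$ be an $\calO_{L'}$-algebra. Then $f(b+Q)=(\tau_Qf)(b)=0$ for all $f\in J_L$ and $Q\in\calH_J(S)$.
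\end{proof}

By these lemmas, if $J$ is defined over $L$, then $d_J$ is continuous and invariant under both $\Gal(L)$ and translation by $H_J$.

The next lemma is a form of Boxall's lemma \cite{Box95}; see also \cite{Vol96} and Oesterl\'e's proof in \cite[Proposition 3]{Roe04}. Stating it in terms of stabilizers reduces it to one computation.

\begin{lemma}\label{lemma:boxall}
Let a group $G$ act on an abelian group $M$, trivially on $M[p^2]$. If $x\in M$ has the same stabilizer as $px$, then it has the same stabilizer as $p^kx$ for all $k$.
\end{lemma}

\begin{proof}
It suffices to show that the hypothesis passes from $x$ to $px$. If $\sigma$ fixes $p^2x$, then $\sigma x=x+q$ with $q\in M[p^2]$, so $\sigma^px=x+pq$. Hence $\sigma^p$ fixes $px$, and so it fixes $x$. Thus $pq=0$, which says that $\sigma$ fixes $px$.
\end{proof}

The last lemma bounds the order of a coset which is rational over a given field.

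\begin{lemma}\label{lemma:rational}
Let $H$ be the group of $\Kb$-points of a formal subgroup over $\calO_L$, and suppose that $\Gamma\subset\calF(L)$. Then there is an $m$ such that the image of $\Gamma^{-m}$ in $M=(\Gdiv+H)/H$ contains $E:=M^{\Gal(L)}$.
\end{lemma}

\begin{proof}
Note that $H$ is $p$-adically closed, so $M$ and $E$ are $\IZ_p$-modules. Let $I\subset A$ be the ideal of series vanishing on $H$. Then $d_I$ induces a function on $M$ which vanishes only at $0$. If the class of $P$ lies in $E$, the ideal $\tau_PI$ of the set $H-P$ is defined over $L$. So $d_I(P)=d_{\tau_PI}(0)$ lies in the set $\{1,|\pi_L|,|\pi_L|^2,\ldots\}\cup\{0\}$, by Lemma \ref{lemma:ideals}.

Let $\im=(\pi_L,\bT)\subset\calO_L[[\bT]]$. Since $[p](\bT)\equiv p\bT$ modulo terms of degree two, the components of $[p^k](\bT)$ lie in $\im^k$. By Artin--Rees we can fix $k$ such that
$$f\circ[p^k]\in I_L\cap\im^k\subseteq\im I_L\qquad\text{for all }f\in I_L.$$
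Hence $d_I(p^kx)<d_I(x)$ for all nonzero $x\in M$. It follows that $d_I\leq|\pi_L|^j$ on $p^{jk}E$, and therefore $\bigcap_jp^jE=0$.

By \eqref{eq:finite} there is a finitely generated submodule $E_0$ with $E=E_0+pE$. Iterating, every element of $E$ is congruent modulo $\bigcap_jp^jE$ to a sum $\sum_{i\geq0}p^ie_i$ with $e_i\in E_0$, which converges in $E_0$. So $E=E_0$, and the image of some $\Gamma^{-m}$ contains its generators.
\end{proof}

Now let $\calU$ be an ultrafilter on the set $\Gdiv$. We say that a property holds for \emph{almost all} $P$ if it holds on a member of $\calU$. Fix one of two meanings for a function on $\Gdiv$ to be \emph{negligible}: in the \emph{exact} sense it vanishes at almost all $P$, and in the \emph{metric} sense it tends to $0$ along $\calU$. In either sense the negligible elements of $A$ form an ideal $J$, and $d_J$ is negligible by Lemma \ref{lemma:ideals}.

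\begin{prop}\label{prop:key}
There is an $m$ such that almost all $P$ lie in $\Gamma^{-m}+H_J$.
\end{prop}

\begin{proof}
Put $M=(\Gdiv+H_J)/H_J$ and write $\bar P$ for the class of $P$. The group $M[p^2]$ is finite by \eqref{eq:finite}. Choose $L$ such that $J$ is defined over $L$ and $\Gal(L)$ acts trivially on $\Gamma$ and on $M[p^2]$. Then $d_J$ induces a $\Gal(L)$-invariant function on $M$.

Let $\bar Q\in M[p]$ be nonzero. As $\tau_QJ\not\subseteq J$, the function $P\mapsto d_J(P+Q)$ is not negligible, so it differs from $d_J(P)$ for almost all $P$. There are finitely many such $\bar Q$. Hence, for almost all $P$, none of the classes $\bar P+\bar Q$ is conjugate to $\bar P$. This says that $\bar P$ and $p\bar P$ have the same stabilizer in $\Gal(L)$. Since $p^kP\in\Gamma$ for some $k$, Lemma \ref{lemma:boxall} shows that $\Gal(L)$ fixes $\bar P$. Now apply Lemma \ref{lemma:rational}.
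\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the first alternative fails in (1), respectively in (2). Then the sets
$$\{P\in\Sigma\setminus\Gamma^{-m}: d(P,X)=0\},\quad\text{respectively}\quad\{P\in\Sigma\setminus\Gamma^{-m}:d(P,X)\leq1/m\},$$
are nonempty and decrease with $m\geq1$. Choose an ultrafilter $\calU$ containing them, and form $J$ in the exact, respectively the metric, sense. Then $J$ contains the ideal of $X$. Let $m$ be given by Proposition \ref{prop:key}. The group $H_J$ is infinite, since otherwise $\Gamma^{-m}+H_J$ would lie in some $\Gamma^{-m'}$, whose complement belongs to $\calU$. By Lemma \ref{lemma:stab}, $X$ contains the translate of the positive-dimensional group $\calH_J$ by any zero of $J$. In case (1) almost every $P$ is such a zero and lies in $\Sigma$, so we are done.

In case (2) write almost every $P$ as $b_P+h_P$, with $b_P\in\Gamma^{-m}$ and $h_P\in H_J$. The $\IZ_p$-module $\Gamma^{-m}$ is compact, so $b_P$ has a limit $b$ along $\calU$, and
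$$d_J(b)=\lim_\calU d_J(b_P)=\lim_\calU d_J(P)=0.$$
As $p^k\Gamma$ is open in $\Gamma^{-m}$, it contains $\gamma=b-b_P$ for almost all $P$. Then $P+\gamma=b+h_P$ is the required zero of $J$.

Finally, in a finitely generated $\IZ_p$-module the backward orbit of a finite set under multiplication by $p$ is finite. So if $\Sigma$ lies in the backward orbit of a finite set, then $\Sigma\cap(\Gamma^{-m}+H_J)$ is finite modulo $H_J$. The function $d_J$ takes finitely many values on this member of $\calU$ and tends to $0$. Hence almost every $P$ is itself a zero of $J$.
\end{proof}

\subsection{Limits of the dichotomy: two counterexamples}\label{subsec:counter}
This subsection justifies our formulation of Theorem \ref{thm:main} and plays no part in its proof. First, discreteness of $\Sigma$ does not allow one to omit $\gamma$.

\begin{prop}
There are $X$, $\Gamma$ and a discrete set $\Sigma\subset\Gdiv$ in $\widehat{\IG}_m^2/\IZ_p$ for which the first alternative of Theorem \ref{thm:main}(2) fails, although $X$ contains no point of $\Sigma$.
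\end{prop}

\begin{proof}
We adapt an example of Scanlon recorded in the introduction of \cite{Cor13}. In the multiplicative coordinates $t_i=1+T_i$ take
$$X=\{t_2=1\},\qquad\Gamma=\{1\}\times(1+p)^{\IZ_p},\qquad \Sigma=\{P_i=(\zeta_i,(1+p)^{p^i}):i\geq1\},$$
where $\zeta_i$ is a root of unity of order $p^i$. The set $\Sigma$ is discrete because $|\zeta_i-\zeta_j|\geq|p|$ for $i\neq j$. The point $P_i$ has order $p^i$ modulo $\Gamma$, and $d(P_i,X)=|(1+p)^{p^i}-1|$ is nonzero and tends to $0$.
\end{proof}

Second, both alternatives hold if $X=\calF\neq0$ and $\Sigma=\{0\}$. This cannot happen for the whole divisible hull.

\begin{prop}\label{prop:exclusive}
A positive-dimensional formal subgroup has infinitely many torsion points. Consequently, for $\Sigma=\Gdiv$ the alternatives in each part of Theorem \ref{thm:main} are mutually exclusive.
\end{prop}

\begin{proof}
Let $H$ be the group of $\Kb$-points of a formal subgroup over $\calO_L$, and suppose that its torsion is finite. Each $p^kH$ is the zero set of an ideal of $A$: it is cut out by the norms, under the finite flat map $[p^k]$, of the series vanishing on $H$. By Lemma \ref{lemma:ideals} these sets stabilize, so some $H'=p^kH$ is divisible. Having finite torsion, $H'$ is uniquely divisible. Thus if $P\in H'$ is rational over $L'\supseteq L$, so are its division points in $H'$. But $p^j\calF(L')$ consists of points with coordinates in $\pi_{L'}^{j}\calO_{L'}$, so $P=0$. Hence $H\subseteq\calF[p^k]$ is finite.

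For the second claim, $\Gamma^{-m}$ has finite torsion, so it cannot contain a translate of an infinite torsion group.
\end{proof}

\section{Torsion points on and near a formal subscheme}\label{section:torsion}

We end by applying Proposition \ref{prop:key} with $\Gamma=0$, so that $\Gdiv=\calF[p^\infty]$.

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
Call a translate of a formal subgroup by a torsion point \emph{special} if it is contained in $X$. If the corollary fails, then the sets $\{P\in\calF[p^\infty]:d(P,X)\leq\varepsilon\}$ for $\varepsilon>0$, together with the complements in $\calF[p^\infty]$ of the special translates, have the finite intersection property. Choose an ultrafilter containing all of them and form $J$ in the metric sense, so that $J$ contains the ideal of $X$.

By Proposition \ref{prop:key} almost all $P$ lie in $\calF[p^m]+H_J$, hence in a single coset $\xi+H_J$ with $\xi\in\calF[p^m]$. The negligible function $d_J$ is constant on this coset, so $d_J(\xi)=0$. By Lemma \ref{lemma:stab} the translate $\xi+\calH_J$ is special. It contains almost all $P$, contrary to the choice of the ultrafilter.
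\end{proof}

Those $\calH_i$ which are not positive-dimensional account for finitely many points, and each of the others puts infinitely many torsion points on $X$ by Proposition \ref{prop:exclusive}. So the dichotomy proposed in \cite[Question 3.1]{Ser20} holds for every $p$-divisible formal Lie group over $R$.

\end{document}
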